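\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\declaretheorem{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{proposition}
\declaretheorem[sibling=theorem]{corollary}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}

\title{Approximating minimum-dilation trees\\ and spanners of bounded tree-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The dilation of a graph on a point set $P$ is the largest ratio between the graph distance and the Euclidean distance of two points. Let $t_k(P)$ be the minimum dilation of a graph of tree-width at most $k$ on $P$. We study how well this optimum can be approximated. For trees in the plane the question goes back to Eppstein. The best known ratio for $n$ points is $\tilde{\bigO}(n^{14/15})$, while even an approximation scheme had not been excluded.

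For points in the plane and every fixed $k$, we compute in polynomial time a spanner of tree-width at most $4k+4$ and dilation at most $4\,t_k(P)$. This answers a question of Buchin, Rehs and Scheele in the plane. Some increase of the tree-width is unavoidable: the minimum-dilation tree in the plane is NP-hard to approximate within $n^{1/2-\eps}$, and for every fixed $k\geq2$ the value $t_k(P)$ is NP-hard to approximate within $n^{1/3-\eps}$.

Finally, we show that the algorithm has no analogue in $\R^3$. There, for $k\geq 2$, a ratio of $n^{1/2-\eps}$ is NP-hard to achieve even if the output may have any constant tree-width.
\end{abstract}

\section{Introduction}

A geometric spanner replaces the complete Euclidean graph on a set $P$ of $n$ points by a simpler graph $G$ with similar distances; see~\cite{NS07} for background. Its quality is measured by the \emph{dilation} $\max_{p\neq p'} d_G(p,p')/|pp'|$, where edges are weighted by their Euclidean length. If the dilation is at most $t$, then $G$ is a \emph{$t$-spanner}.

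The simplest spanners are trees. In 1996, Eppstein~\cite{Eppstein} asked whether a tree of minimum dilation on points in the plane can be computed, or approximated, in polynomial time. The exact problem is NP-hard~\cite{CHL08}. The minimum spanning tree has dilation at most $n-1$, and no sublinear approximation ratio was known until de Berg, Conradi, Kramer, Nusser and Wong~\cite{BCKNW26} recently obtained $\bigO(n^{14/15}\log^3 n)$. As they point out, the known lower bounds do not rule out a polynomial-time approximation scheme. Other algorithms have a ratio or a running time that depends on the optimum and on the spread of the input~\cite{BIS07,NR19}. Polynomial inapproximability is known for the related problem of embedding a general metric into the line~\cite{BCIS05}.

Bounded tree-width relaxes the requirement of being a tree and retains many of its algorithmic advantages. Write $t_k(P)$ for the minimum dilation of a graph on $P$ of tree-width at most $k$. Buchin, Rehs and Scheele~\cite{BRS25} showed that the worst-case value of $t_k(P)$ in $\R^d$ is $\Theta(n/k^{d/(d-1)})$. For constant $k$ this is linear in $n$, although a particular point set may admit a far better spanner. They therefore asked whether $t_k(P)$ can be approximated within a smaller factor, possibly by a graph of tree-width $f(k)$. For the more restrictive parameter tree-depth, they later gave a $2$-approximation~\cite{BRS26}.

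We show that in the plane a constant factor is possible with a linear function $f$.

\begin{restatable}{theorem}{thmAlg}\label{thm:alg}
Given a set $P\subset\R^2$ of $n$ points and an integer $k\geq1$, a graph on $P$ of tree-width at most $4k+4$ and dilation at most $4\,t_k(P)$ can be computed in time $n^{k+\bigO(1)}$.
\end{restatable}

In particular, tree-width $8$ suffices to come within a factor $4$ of the best tree. If the tree-width may not grow, the ratio jumps to a power of $n$.

\begin{restatable}{theorem}{thmPlane}\label{thm:plane}
Let $\eps>0$. For sets $P$ of $n$ points in $\R^2$, it is NP-hard to distinguish
\begin{enumerate}
\item $t_1(P)\leq n^{1/2+\eps}$ from $t_1(P)\geq n^{1-\eps}$, and
\item $t_k(P)\leq n^{1/3+\eps}$ from $t_k(P)\geq n^{2/3-\eps}$, for every fixed $k\geq 2$.
\end{enumerate}
This holds even for integer coordinates bounded by a polynomial in $n$.
\end{restatable}

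Thus, unless $\mathrm{P}=\mathrm{NP}$, Eppstein's problem has no constant, polylogarithmic or even $n^{1/2-\eps}$-approximation. The best possible exponent lies between $1/2$ and $14/15$.

The question in~\cite{BRS25} is posed for every fixed dimension. Already in $\R^3$, no function $f$ gives a counterpart of Theorem~\ref{thm:alg} for any $k\geq2$.

\begin{restatable}{theorem}{thmSpace}\label{thm:space}
Let $0<\eps<1/4$ and let $k'\geq2$ be fixed. For sets $P$ of $n$ points in $\R^3$, it is NP-hard to distinguish $t_2(P)\leq n^{1/2+\eps}$ from $t_{k'}(P)\geq n^{1-\eps}$. For $k'=\lfloor(\log n)^{1-\eps}\rfloor$, the two cases cannot be distinguished in polynomial time unless all of $\mathrm{NP}$ can be solved in quasi-polynomial time.
\end{restatable}

The exponent of the logarithm is optimal, by the following simple result.

\begin{restatable}{proposition}{propLog}\label{prop:log}
Given any metric space $P$ with $n$ points and an integer $k\geq1$, a graph on $P$ of tree-width at most $(k+1)\log_2 n$ and dilation at most $2\,t_k(P)$ can be computed in time $n^{k+\bigO(1)}$.
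\end{restatable}

Our algorithm repeatedly cuts the Delaunay triangulation along edges that can all be rerouted through $k+1$ points. Guessing such points and then removing Steiner points at a cost of a factor $2$ is also the approach for tree-depth in~\cite{BRS26}. The difficulty for tree-width is to forget old points without rerouting an edge a second time, since this would multiply its dilation again. Planarity allows us to keep only three sets of points at any time. The recursion is in the spirit of the decompositions of minor-free graphs in~\cite{AST90,ISW24}. A related passage from separators to tree decompositions is studied in coarse graph theory~\cite{ACKPPR25}.

The starting point for Theorem~\ref{thm:plane} is an example analysed in~\cite{CHL08,BCKNW26}. On two parallel rows of points, a tree can either follow both rows or merge them into a comb, and at the right distance the two options are equally good. We use many such choices to encode a scheduling problem. Theorem~\ref{thm:space} rests on a gap version of the problem of finding a tree decomposition whose bags are covered by few prescribed sets. Exact problems of this kind were shown to be NP-hard by Gottlob, Mikl\'os and Schwentick~\cite{GMS09}.

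\section{Preliminaries}

We assume $n\geq2$ and write $[N]=\{1,\dots,N\}$. A \emph{tree decomposition} of a graph $G$ is a tree whose nodes carry subsets of $V(G)$, called \emph{bags}. Both ends of each edge must lie in a common bag, and the bags containing any given vertex must form a non-empty subtree. The \emph{tree-width} of $G$ is the least $k$ for which bags of size at most $k+1$ suffice. We use the following standard facts; see~\cite[Chapter 12]{Diestel}.

\begin{itemize}
\item[(T1)] The bags meeting a connected subgraph form a subtree. Pairwise intersecting subtrees of a tree have a common node.
\item[(T2)] Let $e$ be an edge of the tree. The intersection of its two bags meets every connected subgraph that meets bags on both sides of $e$.
\item[(T3)] Taking minors does not increase the tree-width. A grid with $k$ rows has tree-width at most $k$. For $k\geq2$, tree-width at most $k$ is preserved by duplicating and subdividing edges, by attaching leaves, and by joining two components with an edge.
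\end{itemize}

Let $G$ be a $t$-spanner on $P$ and let $H$ be another graph on $P$. For each edge $uv$ of $H$ we fix a shortest path from $u$ to $v$ in $G$ and call it the \emph{trace} of $uv$. Its length is at most $t|uv|$. The trace of a walk in $H$ is the concatenation of the traces of its edges, and the trace of a subgraph is their union.

\section{Bicriteria approximation in the plane}\label{sec:alg}

Fix a connected graph $H$ on $P$ and a number $t\geq1$. A point $p\in P$ \emph{covers} an edge $uv$ of $H$ if
\[|up|+|pv|\leq t\,|uv|.\]
For $W\subseteq P$, let $E(W)$ be the set of edges covered by some point of $W$. The first two lemmas hold in every metric space.

\begin{lemma}\label{lem:helly}
Let $t\geq t_k(P)$. Let $\mathcal X$ be a family of connected subgraphs of $H$, each with at least one edge, any two of which share a vertex. Then there is a set $W\subseteq P$ of at most $k+1$ points such that $E(W)$ contains an edge of every member of $\mathcal X$.
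\end{lemma}
\begin{proof}
Take a $t$-spanner with a tree decomposition of width at most $k$. The traces of the members of $\mathcal X$ are connected and intersect pairwise. By (T1), some bag $W$ meets all of them. A vertex on the trace of an edge covers that edge.
\end{proof}

A \emph{hub graph} is a bipartite graph between $P$ and a set of new vertices, the \emph{hubs}. Every hub has a position in $P$, and different hubs may have the same position. We require that the two ends of each edge of $H$ are adjacent to a common hub whose position covers this edge.

\begin{lemma}\label{lem:hubs}
From a hub graph $K$ we can compute in polynomial time a graph $G$ on $P$ that is a minor of $K$ and satisfies $d_G(u,v)\leq 2t|uv|$ for all $uv\in E(H)$.
\end{lemma}
\begin{proof}
Delete the isolated hubs. Contract every other hub, say at position $p$, to a neighbour $p'$ closest to $p$. Every neighbour $u$ of the hub is now equal or adjacent to $p'$, and $|up'|\leq|up|+|pp'|\leq2|up|$. Apply this to both ends of an edge and their common hub.
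\end{proof}

For the rest of this section, $H$ is planar. Let $C$ be a connected subgraph of $H$ and let $A_1,A_2,A_3\subseteq V(C)$. Form a graph $C^+$ from $C$ by adding four vertices $o,a_1,a_2,a_3$ and joining each $a_i$ to $o$ and to all vertices of $A_i$. We call $(C;A_1,A_2,A_3)$ a \emph{frame} if $C^+$ is planar. A \emph{tripod} is a connected subgraph of $C$ that has at least one edge and meets each of $A_1,A_2,A_3$.

\begin{lemma}\label{lem:frame}
In a frame, any two tripods share a vertex. Moreover, if $A_j$ is empty, then replacing it by a suitable singleton gives a frame again.
\end{lemma}
\begin{proof}
Two disjoint tripods and $o$, together with $a_1,a_2,a_3$, would give a $K_{3,3}$ minor of $C^+$.

Let $A_j=\emptyset$. If all three sets are empty, any singleton will do. Otherwise pick $i$ with $A_i\neq\emptyset$ and draw $C^+-a_j$ in the plane. Let $v\in A_i$ be the neighbour following $o$ in the cyclic order around $a_i$. Then $o$ and $v$ lie on a common face. We can place $a_j$ in this face and join it to both.
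\end{proof}

Algorithm~\ref{alg:split} builds a hub graph. Along with each set $A_i$ it keeps a set $Z_i$ of hubs. In the initial call, $C=H$ and all six sets are empty.

\begin{algorithm}[ht]
\caption{$\texttt{Split}(C;A_1,A_2,A_3;Z_1,Z_2,Z_3)$}\label{alg:split}
\begin{algorithmic}[1]
\Require a frame in which $C$ has an edge, and three sets of at most $k+1$ hubs each
\State Make $A_1,A_2,A_3$ non-empty using Lemma~\ref{lem:frame}.
\State Find $W\subseteq P$ with $|W|\leq k+1$ such that $C-E(W)$ has no tripod. If there is none, \textbf{fail}.
\State $F\gets$ an inclusion-minimal subset of $E(W)\cap E(C)$ such that $C-F$ has no tripod
\State $Z\gets$ a set of new hubs, one at each point of $W$
\State For each $uv\in F$, join $u$ and $v$ to a hub of $Z$ whose position covers $uv$.
\For{each component $C'$ of $C-F$ that has an edge}
  \State Choose $j$ with $A_j\cap V(C')=\emptyset$.
  \State $A'_j\gets$ the vertices of $C'$ incident to $F$, \quad $Z'_j\gets Z$
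  \State $A'_i\gets A_i\cap V(C')$, \quad $Z'_i\gets Z_i$ \quad for $i\neq j$
  \State $\texttt{Split}(C';A'_1,A'_2,A'_3;Z'_1,Z'_2,Z'_3)$
\EndFor
\end{algorithmic}
\end{algorithm}

The index $j$ in line 7 exists because $C'$ is not a tripod. The minimality of $F$ is what allows the new cut to take over the role of $A_j$.

\begin{lemma}\label{lem:split}
In line 6, the graph $C-F$ has at least two components, and every recursive call receives a frame. If $t\geq t_k(P)$, no call fails.
\end{lemma}
\begin{proof}
After line 1, $C$ itself is a tripod, so $F\neq\emptyset$. By minimality, adding any edge $uv\in F$ to $C-F$ creates a tripod. If $u$ and $v$ were in the same component of $C-F$, that component would already be a tripod. Hence $uv$ joins two different components, whose union meets $A_1$, $A_2$ and $A_3$.

Consider $C'$ and $j$ as in line 7. Since $C'$ misses $A_j$, every component joined to $C'$ by an edge of $F$ meets $A_j$. In $C^+$ we can therefore contract all these components to $a_j$. Now $a_j$ is adjacent to all of $A'_j$. After deleting superfluous vertices and edges we are left with $(C')^+$, which is thus planar.

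The last statement follows by applying Lemma~\ref{lem:helly} to the family of all tripods, which is allowed by Lemma~\ref{lem:frame}.
\end{proof}

\begin{lemma}\label{lem:width}
Algorithm~\ref{alg:split} runs in time $n^{k+\bigO(1)}$. If no call fails, it constructs a hub graph of tree-width at most $4k+4$.
\end{lemma}
\begin{proof}
Each call splits its vertex set into at least two parts, so there are fewer than $n$ calls. For line 2 it suffices to test at most $n^{k+1}$ sets. Line 1 takes $\bigO(n)$ planarity tests, and $F$ can be found greedily. The recursion stops only at single vertices. Hence every edge of $H$ belongs to the set $F$ of some call, and the result is a hub graph.

At the start of each call the following holds: every hub adjacent to a vertex $v$ of $C$ lies in a set $Z_i$ with $v\in A_i$. Indeed, line 1 only enlarges the sets $A_i$. When we pass to $C'$, the discarded set $Z_j$ is not needed, since $C'$ misses $A_j$. The vertices of $C'$ that gain a neighbour in $Z$ are put into $A'_j$.

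Give each node of the recursion tree the bag $Z_1\cup Z_2\cup Z_3\cup Z$. For each isolated vertex $v$ of $C-F$, attach a leaf with the bag $Z_1\cup Z_2\cup Z_3\cup Z\cup\{v\}$. Each point of $P$ occurs in exactly one bag, and by the invariant this bag contains all its neighbours. Each hub is created at one node and is only passed from parents to children. So we have a tree decomposition with bags of size at most $4(k+1)+1$.
\end{proof}

We can now prove the main result of this section.

\thmAlg*
\begin{proof}
Let $H$ be the Delaunay triangulation of $P$, with degeneracies resolved by symbolic perturbation. It is planar and has dilation at most $1.998$~\cite{Xia13}. The algorithm depends on $t$ only through the covering relation. This relation changes only at the $\bigO(n^2)$ values $(|up|+|pv|)/|uv|$ with $uv\in E(H)$ and $p\in P$, the smallest of which is $1$. We try these values in increasing order. By Lemma~\ref{lem:split}, the first successful value $t$ is at most $t_k(P)$. Lemmas~\ref{lem:width} and~\ref{lem:hubs} give a graph of tree-width at most $4k+4$ and dilation at most $1.998\cdot2t\leq4\,t_k(P)$.
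\end{proof}

If $P$ is the shortest-path metric of a weighted planar graph, we can use that graph as $H$ and obtain the factor $2$. The output need not be a subgraph of $H$.

\section{Lower bound in the plane}\label{sec:plane}

In this section we prove that the tree-width cannot be kept at $k$.

\thmPlane*

We reduce from \emph{job interval selection}. An instance has positions $1,\dots,N$ and a set of jobs. A job is a list $I_1,\dots,I_\ell$ of at most three disjoint non-empty intervals of positions, ordered from left to right. A \emph{solution} selects one interval from each job such that the selected intervals are pairwise disjoint.

This problem is known to be NP-hard, see~\cite{Spieksma99}, and there is a short reduction from 3-SAT. Give each literal a block of consecutive positions, consisting of one dummy position and one position per occurrence. The job of a variable consists of the blocks of its two literals, and selecting a block makes that literal false. The job of a clause consists of its three occurrences, each as a singleton.

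\subsection{The point set}

Fix $k\geq1$; constants in this section may depend on $k$. Let $M$ be the sum of $2\ell-1$ over all jobs, let $m=\max\{M,N,2\}$, and let $q\geq m$ be a power of two. Put
\[\omega=3(k+1)q,\qquad x_i=2\omega i,\qquad L=2\omega(N+1).\]
The \emph{window} of position $i$ is the interval $[x_i-q,\,x_i+\omega+q]$. The windows are pairwise disjoint and lie inside $(0,L)$. We draw the following segments.

\begin{description}
\item[Passes.] These are the segments $[0,L]\times\{y\}$ for $y=0,\dots,M$. The lowest one is the \emph{base}, with ends $s=(0,0)$ and $s'=(L,0)$. The others are divided among the jobs. A job with $\ell$ intervals receives $2\ell-1$ consecutive passes, numbered $1,\dots,2\ell-1$ from below. Its pass $2j-1$ is \emph{pinned} at every position $i\in I_j$.
\item[Connectors.] We draw the two sides $\{-1\}\times[0,M]$ and $\{L+1\}\times[0,M]$. Horizontal unit segments join the base to both sides, the first pass of each job to the left side, and its last pass to the right side. Within a job, vertical unit segments join passes $2j-1$ and $2j$ at $x=L$, and passes $2j$ and $2j+1$ at $x=0$.
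\item[Rails and rungs.] These are present only for $k\geq2$. The rails are $[0,L]\times\{-jq\}$ for $j\in[k-1]$. The rungs are $\{x_i+3jq\}\times[-(k-1)q,0]$ for $i\in[N]$ and $j=0,\dots,k+1$.
\end{description}

Each job thus has a zigzag \emph{route} from $s$ to $s'$. The route climbs the left side, runs through the passes of the job in order, and descends the right side. It traverses odd passes from left to right and even passes from right to left.

The set $P$ contains all points of the drawing whose coordinates are multiples of $1/q$. On a pass that is pinned at $i$ we add further points inside the window of $i$:
\begin{itemize}
\item for $k=1$, those with $x$-coordinate $x_i\pm a2^j/q^2$, for integers $0\leq a\leq q^2$ and $0\leq j\leq\log_2q$;
\item for $k\geq2$, all those whose $x$-coordinate is a multiple of $1/q^2$.
\end{itemize}
Let $H$ be the graph that joins consecutive points of $P$ along the drawing. The number of points satisfies
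\begin{equation}\label{eq:size}
q^2\leq n=\bigO(m^2q^2\log q)\ \text{ if }k=1,\qquad q^3\leq n=\bigO(m^2q^3)\ \text{ if }k\geq2.
\end{equation}

\subsection{From a solution to a spanner}

The idea is to merge the selected passes with the base, and to fold the other passes onto each other in pairs.

\begin{lemma}\label{lem:yes2}
If the instance has a solution, then $t_k(P)=\bigO(mq)$.
\end{lemma}
\begin{proof}
We partition the passes into \emph{bundles}. The \emph{main bundle} contains the base. If a job selects $I_j$, then its pass $2j-1$ joins the main bundle. Its pairs of passes $\{2h-1,2h\}$ with $h<j$ are \emph{left bundles}, and its pairs $\{2h,2h+1\}$ with $j\leq h<\ell$ are \emph{right bundles}. No bundle has two passes pinned at the same position, since the selected intervals are disjoint and even passes are never pinned.

For each $x$-coordinate that occurs among the points of a bundle, choose one point of the bundle with this coordinate. Inside the window of $i$, take it from the pass pinned at $i$ if the bundle has one. In all other cases take it from the lowest pass. The path through the chosen points from left to right is the \emph{spine} of the bundle. The main spine runs from $s$ to $s'$. The graph $G$ consists of the spines and the following edges.
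\begin{enumerate}
\item Every other point of a bundle is joined to the point of its spine with the same $x$-coordinate.
\item The left end of each left spine is joined to $s$, and the right end of each right spine to $s'$. We call the other end of such a spine \emph{free}.
\item The inner points of the connector between the two passes of a left or right bundle are joined to the free end of its spine. All other connector points that are not on a pass are joined to $s$ if they have $x\leq0$, and to $s'$ otherwise.
\item All edges of $H$ on rails and rungs are added.
\end{enumerate}
For $k=1$, the graph $G$ is a tree. For $k\geq2$, it is a subdivided grid with trees attached, where the $k$ rows of the grid lie on the main spine and the rails. In both cases the tree-width is at most $k$.

Consider an edge $uv$ of $H$ on a pass or a connector. If $|uv|<1/q$, it lies inside a window on a pass pinned there, and so it belongs to a spine. Otherwise $|uv|=1/q$, and we claim that $d_G(u,v)=\bigO(m)$. On a pass, we walk vertically to the spine, follow the spine for a horizontal distance of $1/q$, and walk back. The spine changes its height at most once on the way. On a connector, three edges of length $\bigO(m)$ suffice. Here we use that a connector attached to $s$ touches only passes of the main bundle and of left bundles, and symmetrically for $s'$. Thus $d_G(u,v)=\bigO(mq)\cdot|uv|$ for every edge of $H$.

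Now let $u,v\in P$ be arbitrary. The drawing is a union of unit edges of the integer grid. If $|uv|<1$, then $u$ and $v$ lie on one such edge or on two with a common end. Hence $d_H(u,v)\leq\sqrt2\,|uv|$ and the previous bound applies. If $|uv|\geq1$, we use the diameter of $G$. Each spine has length at most $L+2NM$, so the diameter is $\bigO(L+NM)=\bigO(mq)$.
\end{proof}

\subsection{From a spanner to a solution}

Now let $G$ be a graph on $P$ of tree-width at most $k$ and dilation at most $q^2/4$. The trace of every edge of $H$ has length at most $q/4$. Let $G_0$ be the union of the traces of all passes and connectors.

\begin{lemma}\label{lem:cutpoints}
Possibly after subdividing edges, $G_0$ has vertices $z_1,\dots,z_N$ such that for every $i$:
\begin{itemize}
\item[(a)] every walk from $s$ to $s'$ in $G_0$ visits $z_i$;
\item[(b)] the $x$-coordinate of $z_i$ lies in $[x_i,x_i+\omega]$;
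\item[(c)] if $z_i$ lies on the trace of a pass pinned at $i$, then its height differs from that of the pass by at most $1/4$.
\end{itemize}
\end{lemma}
\begin{proof}
\textbf{Case 1.} $k=1$. Then $G$ is a tree. Its path from $s$ to $s'$ has a point $z_i$ with $x$-coordinate $x_i$, which we make a vertex by subdividing. This gives (a) and (b).

For (c), consider an edge of $H$ on a pass pinned at $i$, and the horizontal distances of its ends from $x_i$. If both are at least $q$, the trace is too short to reach $z_i$. If both lie in $[2^{j-1},2^j]$ for some $1\leq j\leq\log_2q$, the edge has length at most $2^j/q^2$. Its trace has length at most $2^{j-2}$ and again cannot reach $z_i$. In the only remaining case both distances are at most $1$. Then the edge has length $1/q^2$, and its trace has length at most $1/4$.

\textbf{Case 2.} $k\geq2$. For each of the $k+2$ rungs in the window of $i$, take the rung together with the part of the base within distance $q$ of it. The traces of these $k+2$ sets are connected and pairwise disjoint. Choose a tree decomposition of $G$ of width at most $k$ in which adjacent bags differ, and hence share at most $k$ vertices. No bag meets all $k+2$ traces. By (T1), two of them, say $C$ and $C'$, have disjoint subtrees. Apply (T2) to an edge on the path between these subtrees. We obtain a set $S$ of at most $k$ vertices that is disjoint from $C\cup C'$ and separates $C$ from $C'$ in $G$.

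Let $\alpha<\beta$ be the $x$-coordinates of the two rungs. The parts of the base and of the $k-1$ rails between $\alpha$ and $\beta$ have pairwise disjoint traces, each of which connects $C$ to $C'$. So $S$ consists of exactly one vertex from each of them. Let $z_i$ be the vertex on the trace of the base. The other vertices of $S$ have height at most $-3q/4$ and are not in $G_0$.

Since $z_i\notin C\cup C'$, its $x$-coordinate lies in $[\alpha+3q/4,\,\beta-3q/4]$. This proves (b). It also shows that the traces of the base from $s$ to $(\alpha,0)$ and from $(\beta,0)$ to $s'$ avoid $z_i$. A walk from $s$ to $s'$ in $G_0-z_i$ would therefore connect $C$ to $C'$ in $G-S$, which proves (a). Finally, an edge of a pass whose trace contains $z_i$ lies in the window of $i$. If the pass is pinned at $i$, this edge has length $1/q^2$, and (c) follows.
\end{proof}

\begin{lemma}\label{lem:no2}
If $t_k(P)\leq q^2/4$, then the instance has a solution.
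\end{lemma}
\begin{proof}
Take $G$ and $z_1,\dots,z_N$ as above. The trace of a pass traversed from left to right never falls more than $q/2$ behind an $x$-coordinate it has already reached. By (b), it can therefore visit the vertices $z_i$ only in non-decreasing order of $i$. Likewise, the trace of a pass traversed from right to left visits them only in non-increasing order.

In particular, the trace of the base contains a walk from $z_{i+1}$ to $s'$ that avoids $z_i$. By (a), every walk from $s$ to $z_{i+1}$ in $G_0$ must then visit $z_i$. Hence, on every walk from $s$ to $s'$ in $G_0$, the first visits to $z_1,\dots,z_N$ occur in this order.

Apply this to the trace of the route of a job. The traces of connectors contain no $z_i$. Let $\varphi(i)\in[2\ell-1]$ be the number of the pass whose trace makes the first visit to $z_i$. The function $\varphi$ is non-decreasing. It takes each even value at most once, because even passes run from right to left.

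Let $j$ be the least index with $\varphi(\max I_j)\leq2j-1$; the index $\ell$ has this property. If $j>1$, then $\varphi(\max I_{j-1})\geq2j-2$. As the value $2j-2$ is not taken twice, we get $\varphi(\min I_j)\geq2j-1$, and this also holds for $j=1$. So $\varphi$ equals $2j-1$ on all of $I_j$. We select $I_j$.

For each $i\in I_j$, property (c) shows that the height of $z_i$ is within $1/4$ of a pass of this job. Different passes are at distance at least $1$. Hence no position is selected by two jobs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Let $q$ be the least power of two with $q\geq m^{\lceil2/\eps\rceil}$. Then $P$ can be constructed in polynomial time, and scaling by $q^2$ makes its coordinates polynomially bounded integers. By Lemmas~\ref{lem:yes2} and~\ref{lem:no2}, it is NP-hard to distinguish $t_k(P)=\bigO(mq)$ from $t_k(P)>q^2/4$. Since $q^{2\eps}\geq m^4$, the stated bounds follow from~\eqref{eq:size} for all sufficiently large $m$.
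\end{proof}

The hardness persists if Steiner points and arbitrary edge lengths are allowed.

\begin{corollary}
For every $\eps>0$, the minimum distortion of an embedding of an $n$-point metric into a tree metric is NP-hard to approximate within $n^{1/2-\eps}$, even for subsets of the Euclidean plane.
\end{corollary}
\begin{proof}
Gupta~\cite{Gupta01} proved that any set of vertices of a weighted tree embeds with distortion at most $8$ into a weighted tree on this set alone. Scale such a tree on $P$ so that it contracts no Euclidean distance, and then shorten each edge to its Euclidean length. This shows that the minimum distortion lies between $t_1(P)/8$ and $t_1(P)$.
\end{proof}

\section{Bicriteria approximation in higher dimensions}\label{sec:space}

Without planarity, the method of Section~\ref{sec:alg} still works if we never discard a hub.

\propLog*
\begin{proof}
Let $H$ be the complete graph and $t\geq t_k(P)$. Given a connected subgraph $C$ with at least two vertices, apply Lemma~\ref{lem:helly} to its connected subgraphs with more than $|V(C)|/2$ vertices. We find a set $W$ of at most $k+1$ points such that every component of $C-E(W)$ has at most $|V(C)|/2$ vertices. Create hubs at $W$ for the removed edges, and recurse on the components. Let the bag of a call contain its own hubs and those of all its ancestors, and add a leaf for each point as in Lemma~\ref{lem:width}. The width is at most $(k+1)\log_2n$. We search for $t$ as before and apply Lemma~\ref{lem:hubs}.
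\end{proof}

The rest of this section shows that the logarithm is essentially necessary.

\thmSpace*

A \emph{constraint system} has variables $1,\dots,N$, an alphabet $\Sigma$, and constraints $(i,j,R)$ with $i<j$ and $R\subseteq\Sigma^2$. An assignment $\sigma\colon[N]\to\Sigma$ satisfies such a constraint if $(\sigma(i),\sigma(j))\in R$. We use the PCP theorem combined with parallel repetition.

\begin{lemma}[\cite{ALMSS98,Raz98}]\label{lem:pcp}
Given a 3-SAT formula of size $\nu$ and an integer $r\geq2$, one can construct in time $\nu^{\bigO(\log r)}$ a constraint system with $N|\Sigma|\leq\nu^{\bigO(\log r)}$ and the following property. If the formula is satisfiable, so is the system. Otherwise every assignment satisfies less than a fraction $1/r^2$ of the constraints.
\end{lemma}

We apply this with $r=k'+1$. A \emph{list} is a non-empty subset of $\Sigma$ of size at most $r$. A \emph{conflict} is a tuple $(i,\Lambda,j,\Lambda')$ with lists $\Lambda,\Lambda'$ such that some constraint $(i,j,R)$ has $R\cap(\Lambda\times\Lambda')=\emptyset$. If the formula is unsatisfiable, then every choice of lists $\Lambda_1,\dots,\Lambda_N$ contains a conflict $(i,\Lambda_i,j,\Lambda_j)$. Otherwise, independent random values from the lists would satisfy each constraint with probability at least $1/r^2$.

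\subsection{A coloured graph}

An \emph{address} is a word $a\in[N]^r$, and addresses are ordered lexicographically. A \emph{guard} is a pair $(a,\lambda)$ of an address and a word $\lambda\in\Sigma^r$. For a word $u$ over $[N]$ of length $|u|\leq r$, let $\cG_u$ be the set of guards whose address starts with $u$. If $|u|\geq1$ and $\Lambda$ is a list, let $\cG_{u,\Lambda}$ be the set of guards in $\cG_u$ with $\lambda_{|u|}\in\Lambda$.

Our graph consists of \emph{terminals} joined by internally disjoint paths. A \emph{wire} from one terminal to another \emph{through} a set of guards is a path with one new inner vertex for each guard of the set. These vertices appear in non-decreasing order of address, and each has its guard as its colour. For every address $a$ we create a set $T_a$ of $6r+3$ terminals. Then we add the following.

\begin{enumerate}
\item For every address $a$, any two terminals of $T_a$ are joined by a \emph{local wire} through $\cG_a$.
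\item Let $u$ be a word with $|u|<r$ and let $(i,\Lambda,j,\Lambda')$ be a conflict. Let $a$ and $b$ be addresses starting with $ui$ and $uj$, respectively, and let $x\in T_a$ and $y\in T_b$. For every such choice we add a \emph{double wire} from $x$ to $y$. It consists of a new terminal $z$, a wire from $x$ to $z$ through $\cG_u\setminus\cG_{ui,\Lambda}$, and a wire from $z$ to $y$ through $\cG_u\setminus\cG_{uj,\Lambda'}$.
\end{enumerate}

Finally, we subdivide each edge once. Each terminal and each subdivision vertex receives a \emph{private} colour that no other vertex has. Call the resulting graph $\Gamma$. It has $m=(N|\Sigma|)^{\bigO(r)}$ vertices and at most $2m$ edges.

\begin{lemma}\label{lem:yes3}
If the formula is satisfiable, then $\Gamma$ can be turned into a graph of tree-width at most $2$ by identifying some vertices of equal colour.
\end{lemma}
\begin{proof}
Let $\sigma$ satisfy the constraint system. For an address $c=c_1\cdots c_r$, put $g_c=(c,\sigma(c_1)\cdots\sigma(c_r))$. On each local wire of $T_c$, mark the vertex of colour $g_c$.

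Consider a double wire, with the notation above. We have $\sigma(i)\notin\Lambda$ or $\sigma(j)\notin\Lambda'$. Hence one of its two wires contains the colour $g_c$ for every address $c$ that starts with $u$. On this one wire, mark the vertices of colour $g_c$ for all $a\leq c\leq b$.

Identify all marked vertices of colour $g_c$ into a single vertex $h_c$. The marked vertices cut the local wires and the double wires into internally disjoint paths. Each of these paths joins a terminal of some $T_c$ to $h_c$, or joins $h_c$ to $h_{c'}$ for consecutive addresses $c,c'$. The graph therefore arises from a forest by duplicating and subdividing edges, and (T3) applies.
\end{proof}

\begin{lemma}\label{lem:no3}
Suppose the terminals are placed at distinct leaves of a tree of maximum degree at most $3$. Suppose also that each edge $e$ of this tree has a set $W_e$ of at most $r$ colours, such that every wire whose ends are on different sides of $e$ has a vertex with a colour in $W_e$. Then the formula is satisfiable.
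\end{lemma}
\begin{proof}
Assume that the formula is unsatisfiable. For every address $a$, there is a tree edge $e_a$ with at least a third of $T_a$, that is $2r+1$ terminals, on each side. (Otherwise orient every edge towards the side with more than two thirds of $T_a$; then no node can be a sink.) Write $W_a=W_{e_a}$. We claim that for every word $u$ with $|u|\leq r$, some address $a$ starting with $u$ satisfies
\[|W_a\cap\cG_u|\geq r-|u|+1.\]
For the empty word this contradicts $|W_a|\leq r$. We prove the claim by downward induction on $|u|$.

If $|u|=r$, take $a=u$. There are $2r+1$ vertex-disjoint local wires of $T_a$ with ends on different sides of $e_a$. One of them has no private colour in $W_a$. So $W_a$ contains a guard of $\cG_a$.

Let $|u|<r$, and for each $i\in[N]$ let $a(i)$ be the address that the claim gives for $ui$. If some $W_{a(i)}$ contains a guard of $\cG_u\setminus\cG_{ui}$, then $a(i)$ satisfies the claim for $u$. Otherwise, since $|W_{a(i)}|\leq r$, there are lists $\Lambda_i$ with
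\begin{equation}\label{eq:lists}
W_{a(i)}\cap\cG_u\subseteq\cG_{ui,\Lambda_i}\qquad\text{for all }i\in[N].
\end{equation}
These lists contain a conflict $(i,\Lambda_i,j,\Lambda_j)$. Put $a=a(i)$ and $b=a(j)$. Choose a side $U$ of $e_a$ and a side $U'$ of $e_b$ that are disjoint. This is possible for any two edges of a tree, also if they coincide.

Among the double wires for $u$ and this conflict, there are $2r+1$ vertex-disjoint ones from $T_a\cap U$ to $T_b\cap U'$. One of them, with terminals $x,z,y$, has no private colour in $W_a\cup W_b$. By~\eqref{eq:lists}, its wire from $x$ to $z$ has no colour in $W_a$ at all, so $z\in U$. In the same way its wire from $z$ to $y$ has no colour in $W_b$, so $z\in U'$. This is impossible, and the claim follows.
\end{proof}

\subsection{The point set}

Let $Y$ be the set of subdivision vertices of $\Gamma$ and $X$ the set of its other vertices. Every edge joins $X$ to $Y$, and the neighbours of any vertex have distinct colours. We place $X$ and $Y$ on two skew lines so that vertices of equal colour are close together.

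Number the colours by elements of $[m]$, and give the vertices distinct numbers $\operatorname{id}(v)\in[m]$. For an integer $q\geq2m$ put
\[\xi(v)=\operatorname{colour}(v)+\operatorname{id}(v)/q\in(0,2m].\]
For distinct vertices, these values differ by at least $1/q$. They differ by at most $m/q$ if the colours agree, and by at least $1/2$ otherwise. An edge $xy$ with $x\in X$ and $y\in Y$ is drawn as the segment
\[p(xy,\theta)=\bigl((1-\theta)\,\xi(x),\ \theta\,\xi(y),\ \theta\bigr),\qquad0\leq\theta\leq1.\]
Its length is between $1$ and $3m$. For $p=p(xy,\theta)$ and $p'=p(x'y',\theta')$ we have $|\theta-\theta'|\leq|pp'|$. Comparing the first two coordinates therefore gives
\begin{equation}\label{eq:skew}
(1-\theta)\,|\xi(x)-\xi(x')|\leq3m\,|pp'|\qquad\text{and}\qquad\theta\,|\xi(y)-\xi(y')|\leq3m\,|pp'|.
\end{equation}
In particular, two segments meet only at a common vertex of $\Gamma$. Let $P$ consist of the points $p(xy,\theta)$ for which $\theta$ is a multiple of $1/q^2$. Then $q^2\leq n\leq4mq^2$. The graph $H$ joining consecutive points on each segment is a subdivision of $\Gamma$.

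\begin{lemma}\label{lem:yesgeo}
If the formula is satisfiable, then $t_2(P)=\bigO(m^3q)$.
\end{lemma}
\begin{proof}
Start with $H$. In each set of vertices identified in Lemma~\ref{lem:yes3}, choose a representative $h$. For every other member $v$, redirect the edges at $v$ to $h$ and attach $v$ to $h$ as a leaf. As long as the graph is disconnected, join two components by an arbitrary edge. By (T3), the resulting graph $G$ has tree-width at most $2$. Its total length is $\bigO(m^2)$.

An edge of $H$ has length at least $1/q^2$, and redirecting it causes a detour of at most $2m/q$. Hence $d_G\leq(1+2mq)\,d_H$. This settles pairs of points on a common segment. Let $p=p(xy,\theta)$ and $p'=p(x'y',\theta')$ lie on different segments.

If $x=x'$, then $y$ and $y'$ have different colours, and~\eqref{eq:skew} gives $\theta,\theta'\leq6m|pp'|$. The path through $x$ shows that $d_H(p,p')\leq36m^2|pp'|$. The case $y=y'$ is symmetric. If $x\neq x'$ and $y\neq y'$, adding the two inequalities in~\eqref{eq:skew} gives $|pp'|\geq1/(6mq)$, while $d_G(p,p')=\bigO(m^2)$. In all cases $d_G(p,p')=\bigO(m^3q)\cdot|pp'|$.
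\end{proof}

\begin{lemma}\label{lem:nogeo}
If $t_{k'}(P)\leq q^2/(100m^2)$, then the formula is satisfiable.
\end{lemma}
\begin{proof}
Let $G$ be a graph of tree-width at most $k'$ with at most this dilation. The trace of an edge of $H$ has length at most $\delta=3/(100m)$.

For each vertex $v$ of $G$, let $p(xy,\theta)$ be one way of writing the point $v$. \emph{Label} $v$ with the colour of $x$ if $\theta\leq1/2$, and with the colour of $y$ otherwise. Suppose that $v$ lies on the trace of a segment $x'y'$. Then $v$ is within distance $\delta$ of this segment, so both left-hand sides in~\eqref{eq:skew} are less than $1/4$. If $\theta\leq1/2$, it follows that $x$ and $x'$ have the same colour. Otherwise $y$ and $y'$ do. Thus the label of $v$ occurs as a colour on every wire whose trace contains $v$.

Take a tree decomposition of $G$ with bags of size at most $k'+1=r$. For each terminal, attach a new leaf to a bag containing it, and put only the terminal into the new bag. By splitting nodes into copies with equal bags, we make the maximum degree at most $3$. For a tree edge $e$, let $W_e$ be the set of labels in the intersection of its two bags. By (T2), applied to the traces of the wires, these sets satisfy the assumptions of Lemma~\ref{lem:no3}.
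\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:space}]
Let $q=m^{\lceil2/\eps\rceil}$, so that $q^{2\eps}\geq m^4$. For large $m$, Lemma~\ref{lem:yesgeo} gives $t_2(P)\leq n^{1/2+\eps}$ if the formula is satisfiable. Otherwise Lemma~\ref{lem:nogeo} gives $t_{k'}(P)\geq n^{1-\eps}$. Both $n$ and the time of the reduction are at most $\nu^{\bigO(r\log r)}$, which is polynomial for fixed $k'$.

For the second statement, fix an integer $c$ with $(c+2)(1-\eps)\leq c$ and take $r=\lceil(\log\nu)^c\rceil+1$. The reduction takes quasi-polynomial time, and $\log n\leq(\log\nu)^{c+2}$ for large $\nu$. Hence $(\log n)^{1-\eps}\leq r-1$, and the lower bound on $t_{r-1}(P)$ applies to this tree-width as well.
\end{proof}

\section{Conclusion and open questions}

In the plane, minimum-dilation spanners of tree-width $k$ are hard to approximate within a polynomial factor, yet tree-width $4k+4$ allows the factor $4$. In three dimensions and for $k\geq2$, a constant factor requires almost logarithmic tree-width, unless NP has quasi-polynomial algorithms.

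Several questions remain. For trees in the plane, can the ratio $n^{14/15}$ be lowered to $n^{1/2+o(1)}$, matching Theorem~\ref{thm:plane}? What is the least tree-width between $k+1$ and $4k+4$ that allows a constant factor? Finally, Theorem~\ref{thm:space} does not cover $k=1$: how well can a polynomial-time algorithm compete with the best tree in $\R^3$ if it may output a graph of constant tree-width?

\end{document}
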